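\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{asm}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\cL{\mathcal{L}}
\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\real{\mathbb{R}}
\def\D{\mathbb{D}}
\def\W{\mathbb{W}}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the It\^o-Wentzell-Tanaka trick\\ for random functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
\noindent
We give a short proof of the It\^o-Wentzell-Tanaka trick of Duboscq and R\'eveillac, which computes the time-average of a random function along a diffusion with random $L^q$-$L^p$ drift by means of a Fokker-Planck BSPDE. Once the drift is moved into the source term, the argument rests on It\^o's product rule for the heat kernel and on a Neumann series. The structural assumption on the Malliavin derivatives is replaced by an integrability condition, which is automatic when $p>d+2$.
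\end{abstract}

\section{Introduction}

The \textit{It\^o-Tanaka trick} of Flandoli, Gubinelli and Priola \cite{FGP} rewrites the integral of a rough function $f$ along a solution of
\begin{equation}\label{eq:SDE}
X_t=X_0+\int_0^t b(s,X_s)\,ds+W_t,\quad t\in[0,T],
\end{equation}
in terms of the smoother solution of a parabolic equation. For deterministic coefficients it is available in $L^q([0,T];L^p(\real^d))$ with $d/p+2/q<1$, by the work of Krylov and R\"ockner \cite{KR}. Answering a question raised in \cite{FGP}, Duboscq and R\'eveillac \cite[Theorem 4.1]{DR} extended it to coefficients $f$ and $b$ which are adapted, Malliavin differentiable functionals of $W$. Their formula is
\begin{equation}\label{eq:trick}
\int_0^T f(s,X_s)\,ds=-F(0,X_0)-\int_0^T(\nabla F+Z)(s,X_s)\cdot dW_s-\int_0^T\dv Z(s,X_s)\,ds,
\end{equation}
where $(F,Z)$ is the predictable solution of the backward stochastic partial differential equation (BSPDE)
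\begin{equation}\label{eq:BSPDE}
F(t,x)=\int_t^T(\cL_rF-f)(r,x)\,dr-\int_t^TZ(r,x)\cdot dW_r,\qquad \cL_r:=\tfrac12\Delta+b(r,\cdot)\cdot\nabla.
\end{equation}

The proof in \cite{DR} first solves a non-adapted equation in Malliavin-Sobolev spaces by the continuity method, and computes the Malliavin derivative of its random propagator. It then constructs $Z$ by martingale representation, shows that $Z$ has two space derivatives, and obtains uniqueness from the $L^2$ theory of BSPDEs. Finally it applies the It\^o-Wentzell formula for distribution-valued processes of \cite{KrylovIW}.

\medskip
The proof below uses none of these steps. When $b=0$ and the source is $g$, the solution of \eqref{eq:BSPDE} is $-(Ug,Vg)$, where $U$ and $V$ are explicit heat potentials. It\^o's product rule proves this fact, and the same computation along $X$ gives
\begin{equation}\label{eq:idea}
\int_0^T(g-b\cdot\nabla Ug)(s,X_s)\,ds=Ug(0,X_0)+\int_0^T(\nabla Ug+Vg)(s,X_s)\cdot dW_s+\int_0^T\dv Vg(s,X_s)\,ds.
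\end{equation}
So it is enough to solve $g-b\cdot\nabla Ug=f$, and a Neumann series does this. Applied to a maximal function, the same computation also shows that fields which are only in $L^p$ can be evaluated along $X$.

\medskip
Our statement has the same exponents and the same notions of solution as that of \cite{DR}. We correct a sign in the BSPDE (Remark \ref{rem:sign}) and we specify the versions of $f$ and $b$, without which the formula fails (Remark \ref{rem:version}). The structural hypothesis \cite[Assumption 3.4]{DR} is replaced by an integrability condition. This condition always holds when $p>d+2$, in particular when $q\le p$. For all exponents, it follows from that hypothesis in the form in which the proof in \cite{DR} uses it (Section \ref{section:example}). The $W^{2,p}$ regularity of $Z$, an intermediate result of \cite{DR}, is neither used nor proved here.

\medskip
The closest earlier work is that of Coutin, Duboscq and R\'eveillac \cite{CDR}. They combine the Clark-Ocone formula with the heat semigroup to expand the average of a random field along a fractional Brownian motion without drift, and Lemma \ref{lem:product} is built on the same idea. Zhao \cite{Zhao} treats H\"older coefficients, through the non-adapted equation and the It\^o-Wentzell formula. Several other ingredients are borrowed. Solving backward equations in mild form goes back to Hu and Peng \cite{HP}. Applying the product rule to a kernel is the classical way to prove It\^o-Wentzell formulas (see \cite{KrylovIW}). Inequality \eqref{eq:3G} is of the ``3G'' type used for gradient perturbations of heat kernels (see \cite{BJ}). Lemma \ref{lem:Lebesgue} adapts to the Malliavin derivative the maximal function approach to Lebesgue points of Sobolev functions \cite{Kinnunen,KL}.

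\medskip
Section \ref{section:notations} fixes the notations and lists the classical results that we quote. The BSPDE is solved in Section \ref{section:FP}. Section \ref{section:trick} contains the proof of \eqref{eq:trick} and the comparison with the hypothesis of \cite{DR}.

\section{Notations and preliminaries}\label{section:notations}

\subsection{Main notations}

We fix $T>0$, $d\ge1$ and $p,q\in(2,\infty)$ with $d/p+2/q<1$. A bar denotes the H\"older conjugate. The condition on $p$ and $q$ is equivalent to
\[
\alpha\bar q<1,\qquad\text{where }\alpha:=\frac12+\frac d{2p}.
\]
The process $W$ is a $d$-dimensional Brownian motion on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\P)$ satisfying the usual conditions. Its completed natural filtration is $(\mathcal F^W_t)$. The word \textit{predictable} refers to the latter, and $\E_t:=\E[\,\cdot\,|\mathcal F^W_t]$. Conditional expectations are taken in jointly measurable versions, predictable in $t$. We write $\|\cdot\|_p$ for the norm of $L^p(\real^d)$, and
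\[
\W^{m,p}:=L^p(\Omega;W^{m,p}(\real^d)),\qquad \W^{m,p}_q:=L^q([0,T];\W^{m,p}).
\]
The value of the constant $C$ may change between occurrences.

Let $P_t=e^{t\Delta/2}$ be the heat semigroup and $\Gamma_t$ its kernel. H\"older's inequality gives, for $0<t\le T$,
\begin{equation}\label{eq:heat}
\|P_t\varphi\|_\infty\le Ct^{-d/(2p)}\|\varphi\|_p,\qquad \|P_t\varphi\|_{\mathcal C^1_b}\le Ct^{-\alpha}\|\varphi\|_p.
\end{equation}
Besides basic It\^o and Malliavin calculus, we quote three classical results.
\begin{itemize}
\item \textit{Maximal inequality} \cite[Chapters I and III]{Stein}. The function $\varphi^*:=\sup_{\varepsilon>0}P_\varepsilon|\varphi|$ satisfies $\|\varphi^*\|_p\le C\|\varphi\|_p$.
\item \textit{Stochastic Fubini theorem} \cite{Veraar}. Let $\mu$ be $\sigma$-finite and let $\psi(s,z)$ be progressively measurable, jointly with $z$. If $\int(\int_0^T|\psi(s,z)|^2ds)^{1/2}\mu(dz)<\infty$ a.s., then the integrals of $\psi$ against $dW_s$ and $\mu(dz)$ commute.
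\item \textit{Regularity for the heat equation.} The map $h\mapsto\int_\cdot^TP_{r-\cdot}h(r)\,dr$ is bounded from $\W^{0,p}_q$ to $\W^{2,p}_q$. For $q=p$ this is the deterministic $L^p$ estimate (see \cite{KrylovHeat}) integrated in $\omega$, and maximal regularity of a semigroup does not depend on the time exponent \cite{Dore}. We use this only in Corollary \ref{cor:heat}.
\end{itemize}

\subsection{Malliavin-Sobolev spaces}

Let $D$ be the Malliavin derivative with respect to $W$ and $\D^{1,p}$ its domain in $L^p(\Omega,\mathcal F^W_T)$. We denote by $\D^{1,0,p}$ the space of fields $G$ such that $G(x)\in\D^{1,p}$ for a.e.\ $x$ and
\[
\|G\|_{\D^{1,0,p}}^p:=\E\|G\|_p^p+\int_0^T\E\|D_\theta G\|_p^p\,d\theta<\infty.
\]
It is complete because $D$ is closed, so it contains the closure of the cylindrical fields used in \cite{DR}. The rules of \cite[Chapter 1]{Nualart} apply for a.e.\ $x$. We need the Clark-Ocone formula, the chain and Leibniz rules, the relation $D_\theta\E_t=\mathbf 1_{\{\theta\le t\}}\E_tD_\theta$, and the fact that $D$ commutes with convolutions in $x$. Since $D|G|=\mathrm{sgn}(G)DG$, we also have
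\begin{equation}\label{eq:lattice}
|D_\theta\max(G,G')|\le\max(|D_\theta G|,|D_\theta G'|).
\end{equation}

Let $\cD$ be the space of predictable fields in $\D^{1,0,p}_q:=L^q([0,T];\D^{1,0,p})$. For $g\in\cD$ and $1\le\nu\le p$ we set
\[
[g]_\nu:=\int_0^T\!\!\int_\theta^T(r-\theta)^{-\alpha}\big(\E\|D_\theta g(r)\|_p^\nu\big)^{1/\nu}\,dr\,d\theta.
\]
The Banach spaces $\cH_0\subset\cH\subset\cD$ are defined by the finiteness of the norms
\[
\|g\|_\cH:=\|g\|_\cD+[g]_1,\qquad \|g\|_{\cH_0}:=\|g\|_\cH+\Big(\E\int_0^T\|g(t)\|_p^q\,dt\Big)^{1/q}.
\]
In each of the three spaces, $P_\varepsilon$ is a contraction and $P_\varepsilon g\to g$ as $\varepsilon\to0$, by dominated convergence. Moreover $\cH_0$ is dense in $\cH$. Indeed, for $g\in\cH$ the truncations
\begin{equation}\label{eq:trunc}
g^{(n)}:=\mathbf 1_{\{|x|\le n\}}\,n\tanh(g/n)
\end{equation}
belong to $\cH_0$, and they converge to $g$ in $\cH$ by the chain rule and dominated convergence.

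Every $\varphi\in L^p(\real^d)$ is taken in its \textit{precise version}, that is,
\begin{equation}\label{eq:precise}
\varphi(x)=\lim_{\varepsilon\to0}P_\varepsilon\varphi(x)\quad\text{wherever this limit exists and is finite.}
\end{equation}
This changes $\varphi$ only on a null set, and does not change a continuous function. We call $x$ a \textit{Lebesgue point} of $\varphi$ if $P_\varepsilon|\varphi-\varphi(x)|(x)\to0$.

\section{The Fokker-Planck BSPDE}\label{section:FP}

\subsection{The SDE and its coefficients}

The first two assumptions below are Assumptions 3.1--3.3 of \cite{DR}, where the drift is written as $b(t,W_{(t)},x)$. As agreed, $f(t,\cdot)$ and $b(t,\cdot)$ satisfy \eqref{eq:precise}.

\begin{asm}\label{asm:weak}
$X$ is a weak solution of \eqref{eq:SDE} with $X_0\in\real^d$. That is, $X$ is continuous and $(\mathcal F_t)$-adapted, $\int_0^T|b(s,X_s)|\,ds<\infty$ a.s., and \eqref{eq:SDE} holds.
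\end{asm}

\begin{asm}\label{asm:coef}
The field $f$ and the components of $b$ belong to $\cD$. There is a deterministic $\tilde b\in L^q([0,T])$ such that
\[
\|b(t)\|_p+\Big(\int_0^T\|D_\theta b(t)\|_p^p\,d\theta\Big)^{1/p}\le\tilde b(t),\quad dt\otimes\P\text{-a.e.}
\]
\end{asm}

The third one takes the place of \cite[Assumption 3.4]{DR}.

\begin{asm}\label{asm:diag}
$[f]_1+[b]_{\bar p}<\infty$.
\end{asm}

\begin{remark}\label{rem:auto}
If $p>d+2$, then $\alpha\bar p<1$, and H\"older's inequality in $\theta$ gives $[g]_\nu\le C\|g\|_\cD$. Assumption \ref{asm:diag} then follows from Assumption \ref{asm:coef}.
\end{remark}

\begin{remark}\label{rem:version}
A choice of versions cannot be avoided. Let $X_0=0$. If $b=0$ and $f(t,x)=\mathbf 1_{\{x=W_t\}}$, then $f=0$ in $\cD$ and \eqref{eq:trick} would read $T=0$. Likewise, for $e\ne0$, the process $W_t+te$ solves \eqref{eq:SDE} with the drift $e\mathbf 1_{\{x=W_t+te\}}$, which the BSPDE does not distinguish from $0$. See also Remark \ref{rem:det}.
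\end{remark}

\subsection{The equation without drift}

For $g\in\cD$ we define
\[
Ug(t):=\int_t^TP_{r-t}\E_t\,g(r)\,dr,\qquad Vg(t):=\int_t^TP_{r-t}\E_tD_tg(r)\,dr.
\]
Both operators commute with $P_\varepsilon$. From \eqref{eq:heat} we get, for a.e.\ $(t,\omega)$,
\begin{align}
\|Ug(t)\|_{\mathcal C^1_b}&\le C\int_t^T(r-t)^{-\alpha}\,\E_t\|g(r)\|_p\,dr,\label{eq:U}\\
\|Vg(t)\|_{\mathcal C^1_b}&\le C\int_t^T(r-t)^{-\alpha}\,\E_t\|D_tg(r)\|_p\,dr,\qquad
\|Vg(t)\|_\infty^2\le C\int_t^T\E_t\|D_tg(r)\|_p^2\,dr.\label{eq:V}
\end{align}
The last bound uses the Cauchy-Schwarz inequality and $d/p<1$. The first one also holds a.s.\ for each fixed $t$.

The next lemma is the only application of It\^o's formula in the paper. The case $\sigma=0$ will give the BSPDE, and the case $\sigma=1$ will give the trick.

\begin{lemma}\label{lem:product}
Let $Y_t=Y_0+\int_0^t\beta_s\,ds+\sigma W_t$, where $Y_0\in\real^d$, $\sigma\in\{0,1\}$, and $\beta$ is $(\mathcal F_t)$-progressive with $\int_0^T|\beta_s|\,ds<\infty$ a.s. Let $g\in\cD$, $\varepsilon>0$, $u:=UP_\varepsilon g$ and $v:=VP_\varepsilon g$. Then, for each $t\in[0,T]$, a.s.,
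\begin{align*}
\int_t^TP_\varepsilon g(s,Y_s)\,ds=u(t,Y_t)&+\int_t^T(\sigma\nabla u+v)(s,Y_s)\cdot dW_s\\
&+\int_t^T\Big(\beta_s\cdot\nabla u+\sigma\dv v+\frac{\sigma-1}2\Delta u\Big)(s,Y_s)\,ds.
\end{align*}
\end{lemma}

\begin{proof}
For a.e.\ $(r,y)\in[t,T]\times\real^d$, consider on $[t,r]$ the processes
\[
M_s:=\E_s\,g(r,y),\qquad K_s:=\Gamma_{r+\varepsilon-s}(Y_s-y).
\]
The Clark-Ocone formula gives $dM_s=\zeta_s\cdot dW_s$ with $\zeta_s:=\E_sD_sg(r,y)$. Also $M_r=g(r,y)$, since $g$ is predictable. Write $\nabla K_s$ and $\Delta K_s$ for the derivatives of $\Gamma_{r+\varepsilon-s}$ at $Y_s-y$. As $\Gamma$ solves the heat equation, $dK_s=\nabla K_s\cdot dY_s+\frac{\sigma-1}2\Delta K_s\,ds$. Hence
\begin{align*}
g(r,y)\Gamma_\varepsilon(Y_r-y)=M_tK_t&+\int_t^r(\sigma M_s\nabla K_s+K_s\zeta_s)\cdot dW_s\\
&+\int_t^r\Big(M_s\,\beta_s\cdot\nabla K_s+\sigma\,\zeta_s\cdot\nabla K_s+\frac{\sigma-1}2M_s\Delta K_s\Big)ds.
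\end{align*}
Integrating in $(r,y)$ and exchanging the integrals gives the claim, term by term.

To justify the exchange, note that the paths of $Y$ are bounded. So $K$, $\nabla K$ and $\Delta K$ are bounded by $\Xi e^{-|y|}$, for a finite random variable $\Xi$ which does not depend on $(s,r,y)$. By Doob's inequality and It\^o's isometry,
\[
\E\int_t^T\!\!\int_{\real^d}e^{-|y|}\Big(\sup_{t\le s\le r}|M_s|+\|\zeta\|_{L^2([t,r])}\Big)dy\,dr\le C\int_t^T\|g(r)\|_{\W^{0,p}}\,dr<\infty.
\]
Thus both the ordinary and the stochastic Fubini theorems apply.
\end{proof}

Let $\mathbb M^p$ be the space of predictable fields $Z$ with $\int_{\real^d}\E\big[(\int_0^T|Z(t,x)|^2dt)^{p/2}\big]dx<\infty$.

\begin{cor}\label{cor:heat}
For $g\in\cD$ we have $(Ug,Vg)\in\W^{2,p}_q\times\mathbb M^p$ and, for each $t\in[0,T]$,
\[
Ug(t)=\int_t^T\big(\tfrac12\Delta Ug+g\big)(r)\,dr-\int_t^TVg(r)\cdot dW_r\quad\text{in }\W^{0,p}.
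\]
\end{cor}

\begin{proof}
Since $\E_t$ is a contraction of $\W^{2,p}$, the regularity of the heat equation gives $Ug\in\W^{2,p}_q$. By Minkowski's inequality, the norm of $Vg$ in $L^p([0,T]\times\Omega\times\real^d)$ is at most $\int_0^T\|g(r)\|_{\D^{1,0,p}}\,dr$, so $Vg\in\mathbb M^p$. Lemma \ref{lem:product} with $Y\equiv x$ is the stated equation for $P_\varepsilon g$. Each term converges in $\W^{0,p}$ as $\varepsilon\to0$, the last one by the Burkholder-Davis-Gundy inequality.
\end{proof}

\subsection{The equation with drift}

\begin{defi}
A strong solution of \eqref{eq:BSPDE} is a pair of predictable fields $(F,Z)\in\W^{2,p}_q\times\mathbb M^p$ which satisfies \eqref{eq:BSPDE}, for each $t\in[0,T]$, for a.e.\ $(\omega,x)$.
\end{defi}

\begin{remark}\label{rem:sign}
In \cite{DR} the term $\cL_rF$ is printed with the opposite sign, which would run the heat equation in its ill-posed direction. The sign in \eqref{eq:BSPDE} is the one needed to derive \eqref{eq:trick} there, and it is the one used in \cite{CDR,Zhao}. The term $\dv Z$ is denoted by $\nabla Z$ in \cite{DR}.
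\end{remark}

The drift enters through the operator $Ag:=b\cdot\nabla Ug$. To estimate it we set, for $\lambda\ge0$ and a function $\gamma\ge0$,
\[
k_\lambda(s):=s^{-\alpha}e^{-\lambda s},\qquad I_\lambda\gamma(t):=\int_t^Tk_\lambda(r-t)\gamma(r)\,dr,\qquad \kappa_\lambda:=\|k_\lambda\|_{L^{\bar q}([0,T])}.
\]
Since $\alpha\bar q<1$, we have $\kappa_\lambda\to0$ as $\lambda\to\infty$. Distinguishing the cases $s\ge s'$ and $s<s'$ shows that
\begin{equation}\label{eq:3G}
k_0(s)\,k_\lambda(s')\le2k_0(s+s')\big(k_\lambda(s)+k_\lambda(s')\big).
\end{equation}
H\"older's inequality, preceded by Fubini's theorem and \eqref{eq:3G} for the second bound, then gives
\begin{equation}\label{eq:scalar}
I_\lambda\gamma\le\kappa_\lambda\|\gamma\|_{L^q},\qquad I_0(\tilde b\,I_\lambda\gamma)\le4\kappa_\lambda\|\tilde b\|_{L^q}\,I_0\gamma.
\end{equation}

\begin{lemma}\label{lem:Neumann}
Under Assumption \ref{asm:coef}, $1-A$ is an isomorphism of $\cD$. If $[b]_{\bar p}<\infty$, it is also an isomorphism of $\cH$ and of $\cH_0$.
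\end{lemma}

\begin{proof}
Multiplication by $e^{\lambda t}$ is an isomorphism of each space. So it suffices to show that $A_\lambda g:=e^{\lambda\cdot}A(e^{-\lambda\cdot}g)$ has norm at most $C\kappa_\lambda$, and to sum the Neumann series for large $\lambda$. Put
\[
N(t):=\E_t\,I_\lambda(\|g\|_p)(t),\qquad N_\theta(t):=\E_t\,I_\lambda(\|D_\theta g\|_p)(t).
\]
By \eqref{eq:U}, applied to $g$ and to $D_\theta g$, and by the Leibniz rule,
\begin{equation}\label{eq:A}
\|A_\lambda g(t)\|_p\le C\tilde b(t)N(t),\qquad
\|D_\theta A_\lambda g(t)\|_p\le C\|D_\theta b(t)\|_p\,N(t)+C\tilde b(t)N_\theta(t).
\end{equation}
The inequalities of Jensen and Minkowski and the first bound in \eqref{eq:scalar} give, for every $t$,
\[
\|N(t)\|_{L^p(\Omega)}+\|N_\cdot(t)\|_{L^p([0,T]\times\Omega)}\le2\kappa_\lambda\|g\|_\cD,\qquad \|N(t)\|_{L^q(\Omega)}\le\kappa_\lambda\|g\|_{\cH_0}.
\]
With Assumption \ref{asm:coef}, we deduce that
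\[
\|A_\lambda g\|_\cD\le C\kappa_\lambda\|g\|_\cD,\qquad \Big(\E\int_0^T\|A_\lambda g(t)\|_p^q\,dt\Big)^{1/q}\le C\kappa_\lambda\|g\|_{\cH_0}.
\]
Finally, let $\gamma_\theta(r):=\E\|D_\theta g(r)\|_p$, so that $[g]_1=\int_0^TI_0\gamma_\theta(\theta)\,d\theta$. Take expectations in the second bound of \eqref{eq:A}, and use H\"older's inequality in $\omega$ and then \eqref{eq:scalar}. This yields
\[
[A_\lambda g]_1\le C[b]_{\bar p}\,\kappa_\lambda\|g\|_\cD+C\int_0^TI_0(\tilde b\,I_\lambda\gamma_\theta)(\theta)\,d\theta\le C\kappa_\lambda\|g\|_\cH.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:BSPDE}
Under Assumption \ref{asm:coef}, Equation \eqref{eq:BSPDE} has a unique strong solution. It is given by
\[
(F,Z)=-(Ug,Vg),\qquad g:=(1-A)^{-1}f.
\]
\end{theorem}

\begin{proof}
Since $g=f+b\cdot\nabla Ug$, Corollary \ref{cor:heat} shows that this pair is a strong solution.

For uniqueness, let $(F,Z)$ be a strong solution with $f=0$, and set $h:=b\cdot\nabla F$. As $p>d$, Sobolev's embedding gives $\|h(t)\|_{\W^{0,p}}\le C\tilde b(t)\|F(t)\|_{\W^{2,p}}$, which is integrable in $t$. Fix $t$ and let $w(s):=\E_tF(s)$ for $s\in[t,T]$. Then $w(s)=\int_s^T(\frac12\Delta w+\E_th)(r)\,dr$, so the derivative of $s\mapsto P_{s-t}w(s)$ is $-P_{s-t}\E_th(s)$. Integrating over $[t,T]$ gives $F(t)=Uh(t)$.

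By \eqref{eq:U}, the integrable function $\gamma(t):=e^{\lambda t}\|h(t)\|_{\W^{0,p}}$ therefore satisfies $\gamma\le C\tilde b\,I_\lambda\gamma$. For large $\lambda$, \eqref{eq:scalar} gives $I_0\gamma\le\frac12I_0\gamma$. Since $I_0\gamma$ is finite a.e., $\gamma=0$. Hence $F=0$, and then $Z=0$ by It\^o's isometry.
\end{proof}

\section{The It\^o-Wentzell-Tanaka trick}\label{section:trick}

\subsection{Main result}

We first show how an estimate on mollified fields allows us to evaluate rough fields along $X$.

\begin{lemma}\label{lem:Lebesgue}
Let $\cK$ be $\cH$ or $\cH_0$, and let $\xi>0$ be a random variable. Suppose that
\[
\E\Big[\xi\int_0^TP_\varepsilon h(s,X_s)\,ds\Big]\le C\|h\|_\cK\quad\text{for all }\varepsilon>0\text{ and all non-negative }h\in\cK.
\]
Then, for every $h\in\cK$, $X_s$ is a Lebesgue point of $h(s)$ for a.e.\ $(s,\omega)$, and
\[
\E\Big[\xi\int_0^T|h(s,X_s)|\,ds\Big]\le C\|h\|_\cK.
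\]
\end{lemma}

\begin{proof}
For a finite set $J$ of positive rationals, let $h_J:=\max_{\delta\in J}P_\delta|h|$. We have $h_J\le h^*$ and, by \eqref{eq:lattice}, $|D_\theta h_J|\le(D_\theta h)^*$. The maximal inequality thus gives $\|h_J\|_\cK\le C\|h\|_\cK$, uniformly in $J$. Apply the hypothesis to $h_J$, which is bounded and continuous in $x$. Let $\varepsilon\to0$, and then let $J$ increase to all positive rationals. By Fatou's lemma,
\begin{equation}\label{eq:max}
\E\Big[\xi\int_0^Th^*(s,X_s)\,ds\Big]\le C\|h\|_\cK.
\end{equation}

Now choose $h_n:=P_{\delta_n}h$ with $\sum_n\|h-h_n\|_\cK<\infty$. By \eqref{eq:max}, $e_n:=(h-h_n)^*(s,X_s)\to0$ for a.e.\ $(s,\omega)$. Fix such a point, put $x:=X_s$ and omit $s$. Since $h_n$ is bounded and continuous,
\[
\limsup_{\varepsilon\to0}P_\varepsilon|h-h_n(x)|(x)\le e_n.
\]
Hence $|h_n(x)-h_m(x)|\le e_n+e_m$, and $c:=\lim_nh_n(x)$ satisfies $P_\varepsilon|h-c|(x)\to0$. By \eqref{eq:precise}, $c=h(x)$. So $x$ is a Lebesgue point and $|h(x)|\le h^*(x)$, and the estimate follows from \eqref{eq:max}.
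\end{proof}

\begin{theorem}\label{thm:Main}
Let Assumptions \ref{asm:weak}--\ref{asm:diag} hold, and let $(F,Z)$ be the strong solution of \eqref{eq:BSPDE}. Then $F(s)$ and $Z(s)$ belong to $\mathcal C^1_b$ for a.e.\ $(s,\omega)$, we have $\E\int_0^T|f(s,X_s)|\,ds\le C\|f\|_\cH$, and, $\P$-a.s.,
\[
\int_0^T f(s,X_s)\,ds=-F(0,X_0)-\int_0^T(\nabla F+Z)(s,X_s)\cdot dW_s-\int_0^T\dv Z(s,X_s)\,ds.
\]
\end{theorem}

\begin{proof}
For $g\in\cH$, the bounds \eqref{eq:U} and \eqref{eq:V} give
\[
\sup_t\E\|Ug(t)\|^2_{\mathcal C^1_b}+\E\int_0^T\|Vg(t)\|_\infty^2\,dt\le C\|g\|_\cD^2,\qquad \E\int_0^T\|Vg(t)\|_{\mathcal C^1_b}\,dt\le C[g]_1.
\]
So the right-hand side of \eqref{eq:idea}, which we call $\Phi(g)$, is well defined, and
\begin{equation}\label{eq:Phi}
\E|\Phi(g)|\le C\|g\|_\cH.
\end{equation}
By Lemma \ref{lem:Neumann} and Theorem \ref{thm:BSPDE}, the regularity of $(F,Z)$ follows, and the formula to be proved is
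\begin{equation}\label{eq:goal}
\int_0^Tf(s,X_s)\,ds=\Phi\big((1-A)^{-1}f\big).
\end{equation}

\noindent\textbf{Step 1:} Removing the mollification. Set
\[
\beta_s:=b(s,X_s),\qquad \xi:=\Big(1+\int_0^T|\beta_s|\,ds\Big)^{-1},\qquad R(g):=\int_0^T\beta_s\cdot\nabla Ug(s,X_s)\,ds.
\]
For $g\in\cH_0$, \eqref{eq:U} and H\"older's inequality give $\|\nabla Ug(s)\|_\infty\le C\,\E_s\big[(\int_0^T\|g(r)\|_p^q\,dr)^{1/q}\big]$. By Doob's inequality,
\begin{equation}\label{eq:R}
\E\big[\xi|R(g)|\big]\le C\|g\|_{\cH_0}.
\end{equation}
Lemma \ref{lem:product}, with $Y=X$ and $t=0$, states that
\begin{equation}\label{eq:star}
\int_0^Tg(s,X_s)\,ds=\Phi(g)+R(g)
\end{equation}
whenever $g=P_\varepsilon h$ with $h\in\cH_0$. In view of \eqref{eq:Phi} and \eqref{eq:R}, Lemma \ref{lem:Lebesgue} applies with $\cK=\cH_0$. Both sides of \eqref{eq:star} are therefore continuous linear maps from $\cH_0$ to $L^1(\xi\,d\P)$. They agree on a dense set, so \eqref{eq:star} holds for every $g\in\cH_0$.

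\medskip
\noindent\textbf{Step 2:} The case $f\in\cH_0$. By Lemma \ref{lem:Neumann}, $g:=(1-A)^{-1}f$ belongs to $\cH_0$. So do the components of $b$. By Step 1, for a.e.\ $(s,\omega)$, $X_s$ is a Lebesgue point of $f(s)$, $g(s)$ and $b(s)$. Since $\nabla Ug(s)$ is bounded and continuous, $P_\varepsilon(b\cdot\nabla Ug)(s,X_s)$ then tends to $\beta_s\cdot\nabla Ug(s,X_s)$. Applying $P_\varepsilon$ to the relation $g=f+b\cdot\nabla Ug$ and letting $\varepsilon\to0$, we find
\[
g(s,X_s)=f(s,X_s)+\beta_s\cdot\nabla Ug(s,X_s).
\]
When this is inserted in \eqref{eq:star}, the term $R(g)$ cancels and we obtain \eqref{eq:goal}.

\medskip
\noindent\textbf{Step 3:} The case $f\in\cH$. Let $h\in\cH$ be non-negative, with truncations $h^{(n)}$ as in \eqref{eq:trunc}. Step 2, \eqref{eq:Phi} and Lemma \ref{lem:Neumann} give
\[
\E\int_0^TP_\varepsilon h^{(n)}(s,X_s)\,ds\le C\|h^{(n)}\|_\cH.
\]
By Fatou's lemma the same bound holds for $h$. So Lemma \ref{lem:Lebesgue} applies with $\cK=\cH$ and $\xi=1$, and gives $\E\int_0^T|f(s,X_s)|\,ds\le C\|f\|_\cH$. Both sides of \eqref{eq:goal} are now continuous linear maps from $\cH$ to $L^1(\P)$, and they agree on the dense subspace $\cH_0$.
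\end{proof}

\begin{remark}\label{rem:det}
By the estimate of the theorem, $\int_0^Tf(s,X_s)\,ds$ is the limit in $L^1(\P)$ of $\int_0^TP_\varepsilon f(s,X_s)\,ds$. It is thus the value at $0$ of the continuous version of $x\mapsto\int_0^Tf(s,x+X_s)\,ds$ whenever there is one, which is how the proof in \cite{DR} treats this integral.

For deterministic $f$ and $b$, any Borel versions may be used. Indeed, Step 1 only needs $\beta$ to be integrable. Its estimate, applied to indicators of bounded open sets of small measure, shows that $(s,X_s)$ spends no time in a given null set. In this case $Z=0$ and we get the classical trick.
\end{remark}

\subsection{Example: factorized Malliavin derivatives}\label{section:example}

It remains to check that Theorem \ref{thm:Main} covers the coefficients of \cite{DR}. By Remark \ref{rem:auto}, there is something to check only when $p\le d+2$.

Assumption 3.4 of \cite{DR} asks for factorizations
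\[
D_\theta f(t,x)=f'(t,x)\,m_f(\theta,t),\qquad D_\theta b(t,x)=b'(t,x)\,m_b(\theta,t).
\]
Its integrability conditions imply that $f'$, $b'$, $|m_f(t,t)|\,|f'|$ and $|m_b(t,t)|\,|b'|$ belong to $\W^{0,p}_q$. Each entry $m$ of $m_f$ or $m_b$ has a measure $\partial_tm(t,ds)$ as its derivative in the first variable, so that for scalar test processes $a$,
\begin{equation}\label{eq:m}
\int_\theta^T\big(m(s,s)-m(\theta,s)\big)a(s)\,ds=\int_\theta^TS_0a(t)\,dt,\qquad S_0a(t):=\int_t^Ta(s)\,\partial_tm(t,ds).
\end{equation}
Finally, let $P^X_{t,s}$ be the propagator of the equation $\partial_tu+\cL_tu=0$ with $\omega$ frozen. The assumption contains the bound
\begin{equation}\label{eq:S}
\|Sh\|_{\W^{0,p}_q}\le C\|h\|_{\W^{0,p}_q},\qquad Sh(t):=\int_t^TP^X_{t,s}h(s)\,\partial_tm(t,ds).
\end{equation}

Two points are left implicit in \cite{DR}, and we read them as Step 2 of the proof of \cite[Theorem 3.1]{DR} does. First, \eqref{eq:S} is displayed there for $h=f'$, but it is also applied to $h=b'\cdot\nabla u$, where $u$ solves the non-adapted equation. We therefore take it as a bound on the operator $S$. Second, $b'\cdot\nabla u$ is estimated there by the inequality proved for $b\cdot\nabla u$. We therefore take $b'$, like $b$, to satisfy $\|b'(t)\|_p\le\tilde b(t)$.

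\begin{prop}
Under Assumption \ref{asm:coef}, these conditions imply Assumption \ref{asm:diag}.
\end{prop}

\begin{proof}
Let $\phi\in\mathcal C_c^\infty(\real^d)$ with $\|\phi\|_p=1$, and put $\psi(t):=P^X_{t,T}\phi$. With $\omega$ frozen, Theorem \ref{thm:BSPDE} gives $\psi-\phi=U(1-A)^{-1}\cL\phi$. Hence $\|\psi(t)-\phi\|_p\le C(\|\Delta\phi\|_p+\|\nabla\phi\|_\infty)$, uniformly in $(t,\omega)$. Replacing $\phi$ by $L^{-d/p}\phi(\cdot/L)$ with $L$ large, we get $\frac12\le\|\psi(t)\|_p\le\frac32$. Since $S(a\psi)=(S_0a)\psi$, it follows from \eqref{eq:S} that $S_0$ is bounded on $L^q([0,T];L^p(\Omega))$.

Let $n(\theta,s):=m(s,s)-m(\theta,s)$. If $a$ is supported in $[\theta,\theta+\delta]$, then $S_0a$ vanishes after $\theta+\delta$, and \eqref{eq:m} gives
\[
\Big|\E\int_\theta^Tn(\theta,s)a(s)\,ds\Big|\le C\delta^{1/\bar q}\|a\|_{L^q([0,T];L^p(\Omega))}.
\]
By duality, $\int_\theta^{(\theta+\delta)\wedge T}\|n(\theta,s)\|^{\bar q}_{L^{\bar p}(\Omega)}\,ds\le C\delta$. Summing over $\delta=2^{-j}T$ and using $\alpha\bar q<1$, we obtain
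\[
\int_\theta^T(s-\theta)^{-\alpha\bar q}\,\|n(\theta,s)\|^{\bar q}_{L^{\bar p}(\Omega)}\,ds\le C.
\]
Now write $m(\theta,s)=m(s,s)-n(\theta,s)$. By H\"older's inequality, the term $n$ contributes at most $C\|f'\|_{\W^{0,p}_q}$ to $[f]_1$ and at most $C\|\tilde b\|_{L^q}$ to $[b]_{\bar p}$. The contribution of $m(s,s)$ is finite because it does not depend on $\theta$ and $\alpha<1$.
\end{proof}

\end{document}
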